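\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sn}[1]{\langle #1\rangle}
\newenvironment{pf}[1][Proof]{\noindent{\it\bfseries #1.}}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Global solutions to the heat conductive compressible nematic liquid crystal system with vacuum: smallness in critical norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\ \ {\small
We study the Cauchy problem for the three dimensional heat conducting compressible nematic liquid crystal system with interior and far field vacuum. For all physical viscosities, the strong solution is shown to be global if $u_0$ and $\nabla d_0$ are small in $\dot B^{1/2}_{2,\infty}$ and $\theta_0$ is small in $L^{3/2,\infty}(\rho_0dx)$. The threshold depends only on the parameters of the system and, explicitly, on an upper bound for $\rho_0$. If $\lambda<7\mu$, the velocity only has to be small in $L^{3,\infty}(\rho_0dx)$. The theorem contains the scaling invariant criteria of Li--Tao and Xu--Zhong. We also show that the density of these solutions can become arbitrarily large, and that their decay estimates fail if $\nabla d_0$ is merely small in $L^3$.}

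\section{Introduction}

A nematic liquid crystal flows like a fluid while its molecules keep a common local direction. Its continuum description goes back to Ericksen \cite{E} and Leslie \cite{Le}. We work with the simplified model of Lin \cite{Lin} in its compressible, heat conducting form:
\begin{align}
&\rho_t+\dv(\rho u)=0,\label{1.1}\\
&\rho(u_t+u\cdot\nabla u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\dv u-\Delta d\cdot\nabla d,\label{1.2}\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+P\dv u-\kappa\Delta\theta=\mathcal Q(\nabla u)+|\Delta d+|\nabla d|^2d|^2,\label{1.3}\\
&d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\label{1.4}
\end{align}
posed in $\mathbb R^3$ with
\begin{equation}\label{1.5}
(\rho,u,\theta,d)|_{t=0}=(\rho_0,u_0,\theta_0,d_0).
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$, the temperature $\theta\ge0$ and the director $d\in\mathbb S^2$. The pressure is $P=R\rho\theta$, and $\mathcal Q(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^t|^2+\lambda(\dv u)^2$. The constants $R,c_v,\kappa,\mu$ are positive and $2\mu+3\lambda\ge0$.

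Local strong solutions with vacuum were constructed by Fan, Li and Nakamura \cite{FLN}, following the work of Cho and Kim \cite{CK} on the Navier--Stokes equations. Liu and Zhong \cite{LZ} obtained global ones when $\|\rho_0\|_\infty+\|\nabla d_0\|_3$ is small in terms of other norms of the data. The system is invariant under
\begin{equation}\label{scal}
(\rho,u,\theta,d)\mapsto(\rho,\sqrt\tau\,u,\tau\theta,d)(\sqrt\tau x,\tau t),\qquad\tau>0,
\end{equation}
so one looks for smallness conditions with the same invariance. For the full Navier--Stokes equations with vacuum, Li \cite{Li} found such a condition when $\lambda<2\mu$, and Wen \cite{W} removed this restriction. For (\ref{1.1})--(\ref{1.5}), Li and Tao \cite{LT} proved global well-posedness when $\lambda<2\mu$ and
$$
\mathcal N_0=\br\big[\|\rho_0\|_3+\br^2(\|\sqrt{\rho_0}u_0\|_2^2+\|\nabla d_0\|_2^2)\big]
\big[\|\nabla u_0\|_2^2+\br(\|\sqrt{\rho_0}E_0\|_2^2+\|\nabla^2d_0\|_2^2)\big]
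$$
is small, where $\br=\|\rho_0\|_\infty+1$ and $E_0=\frac12|u_0|^2+c_v\theta_0$. The best result of this kind known to us is due to Xu and Zhong \cite{XZ}. It holds for all physical viscosities and, with $\rho^*=\|\rho_0\|_\infty$, requires the smallness of
\begin{align*}
\mathcal S_0=\Big(1+\rho^*+\frac1{\rho^*}\Big)&\big[\|\rho_0\|_3+\rho^*\br(\|\sqrt{\rho_0}u_0\|_2^2+\|\nabla d_0\|_2^2)\big]\\
\times&\big[\|\nabla u_0\|_2^2+\br\|\sqrt{\rho_0}\theta_0\|_2^2+\|\nabla^2d_0\|_2^2+\|\nabla d_0\|_4^4\big].
\end{align*}
Both quantities are products of two factors that are not themselves invariant. They are large for data spread over many scales, and also for a fixed small disturbance of a sufficiently large body of fluid.

For incompressible flows the natural hypothesis is the smallness of a critical norm, such as $\dot H^{1/2}$ (Fujita and Kato \cite{FK}) or $L^3$ (Kato \cite{K}). Variable densities with vacuum were treated by Craig, Huang and Wang \cite{CHW} in $\dot H^{1/2}$ and by Hao et al.\,\cite{HSWZZ} in $\dot B^{1/2}_{2,\infty}$; in that setting the upper bound of the density is preserved automatically. For heat conducting compressible fluids, the critical theories of Danchin \cite{D} and, with interior vacuum, of Do and Khai \cite{DK} concern a positive far field state and Besov spaces with summability index one.

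Our purpose is to prove theorems of Fujita--Kato and of Kato type for (\ref{1.1})--(\ref{1.5}) with far field vacuum, in their weak endpoint forms.

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^3)$, $\int$ for the integral over $\mathbb R^3$, and $\dot w=w_t+u\cdot\nabla w$. The space $D^{k,p}$ consists of the $w\in L^1_{loc}$ with $\nabla^kw\in L^p$; we put $D^k=D^{k,2}$ and $D_0^1=D^1\cap L^6$. For a weight $\varrho\ge0$ let
\begin{align*}
[w]_\varrho&=\sup_{s>0}\inf_{v\in D_0^1}\big(s^{-\frac12}\|\sqrt\varrho(w-v)\|_2+s^{\frac12}\|\nabla v\|_2\big),\\
\|w\|_{L^{p,\infty}(\varrho)}&=\sup_{k>0}k\Big(\int_{\{|w|>k\}}\varrho\,dx\Big)^{\frac1p}.
\end{align*}
By real interpolation, $[\,\cdot\,]_1$ is an equivalent norm on $\dot B^{1/2}_{2,\infty}\supset\dot H^{1/2}$. Rescaling $s$, or taking $v\in\{0,w\}$, gives
\begin{equation}\label{br}
[w]_\varrho\le\|\varrho\|_\infty^{\frac14}[w]_1,\qquad[w]_\varrho\le\|\sqrt\varrho w\|_2^{\frac12}\|\nabla w\|_2^{\frac12}.
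\end{equation}

\begin{definition}
A strong solution on $[0,T]$ is a quadruple $(\rho,u,\theta,d)$ with $|d|=1$ which solves (\ref{1.1})--(\ref{1.4}) almost everywhere, takes the data (\ref{1.5}), and satisfies, for some $q\in(3,6]$,
\begin{align*}
&\rho\in C([0,T];H^1\cap W^{1,q}),\quad\rho_t\in C([0,T];L^2\cap L^q),\\
&u,\theta\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
&u_t,\theta_t\in L^2(0,T;D_0^1),\quad\sqrt\rho u_t,\sqrt\rho\theta_t\in L^\infty(0,T;L^2),\\
&\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{align*}
\end{definition}

We use the class of data of \cite{LT}. The data are called \emph{admissible} if $\rho_0,\theta_0\ge0$, $|d_0|=1$,
$$
\rho_0\in H^1\cap W^{1,q},\quad u_0,\theta_0\in D_0^1\cap D^2,\quad\sqrt{\rho_0}\theta_0\in L^2,\quad\nabla d_0\in H^2
$$
for some $q\in(3,6]$, and there are $g_1,g_2\in L^2$ with
\begin{align*}
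-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+\nabla(R\rho_0\theta_0)+\Delta d_0\cdot\nabla d_0&=\sqrt{\rho_0}g_1,\\
\kappa\Delta\theta_0+\mathcal Q(\nabla u_0)+|\Delta d_0+|\nabla d_0|^2d_0|^2&=\sqrt{\rho_0}g_2.
\end{align*}

\begin{theorem}\label{T1}
There are positive constants $\ve_0$ and $C$, depending only on $R,c_v,\mu,\lambda,\kappa$, with the following property. Let the data be admissible, $\br=\|\rho_0\|_\infty+1$ and $0<\ve\le\ve_0$. Assume that
\begin{equation}\tag{A}
\br^{\frac34}\big([u_0]_{\rho_0}+[\nabla d_0]_1\big)+\br^{\frac43}\|\theta_0\|_{L^{3/2,\infty}(\rho_0)}\le\ve,
\end{equation}
or that
\begin{equation}\tag{B}
\br^{\frac34}\big([u_0]_{\rho_0}+[\nabla d_0]_1\big)+\br\,\|\rho_0\|_3^{\frac12}\|\sqrt{\rho_0}\theta_0\|_2\le\ve,
\end{equation}
or that $\lambda<7\mu$ and
\begin{equation}\tag{C}
\br^{\frac23}\|u_0\|_{L^{3,\infty}(\rho_0)}+\br^{\frac34}[\nabla d_0]_1+\br^{\frac43}\|\theta_0\|_{L^{3/2,\infty}(\rho_0)}\le\ve.
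\end{equation}
Then (\ref{1.1})--(\ref{1.5}) has a unique global strong solution. For $0<s\le t$ it satisfies
\begin{gather}
\|u(t)\|_\infty+\|\nabla d(t)\|_\infty\le C\ve(\br t)^{-\frac12},\label{dec}\\
\|(\rho(t)/\br-1)_+\|_{12}\le C\ve(t/\br)^{\frac18},\qquad\|\rho(t)\|_\infty\le(2t/s)^{C\ve}\|\rho(s)\|_\infty.\label{den}
\end{gather}
In cases (A) and (C), moreover, $\|\theta(t)\|_\infty\le C\ve(\br t)^{-1}$.
\end{theorem}

\begin{remark}
The three conditions are invariant under (\ref{scal}), and (B) contains the criteria of \cite{LT,XZ}. Indeed, $(1+\rho^*+1/\rho^*)\rho^*\ge\frac34\br^2$ and $E_0\ge c_v\theta_0$. Hence, by (\ref{br}), the left side of (B) is at most $C(X^{1/4}+X^{1/2})$ both for $X=\mathcal N_0$ and for $X=\mathcal S_0$.
\end{remark}

\begin{remark}
For a given bound on $\|\rho_0\|_\infty$, it suffices that
$$\|u_0\|_{\dot H^{1/2}}+\|\theta_0\|_{3/2}+\|\nabla d_0\|_{\dot H^{1/2}}$$
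be small, and $\|u_0\|_3$ may replace the first term if $\lambda<7\mu$. For example, take $\rho_0=(1+|x|^2/\Lambda^2)^{-1}$, $\theta_0=0$, $d_0$ constant, and $u_0=v$ with $0\ne v\in C_c^\infty$ small. Then (A) holds for all $\Lambda$, whereas $\mathcal N_0,\mathcal S_0\to\infty$ as $\Lambda\to\infty$. Condition (C) also admits $u_0=v\sin(kx_1)$ for every $k$.
\end{remark}

\begin{remark}\label{R3}
If $d_0$ is constant, so is $d$, and one has the full compressible Navier--Stokes equations. The proof uses $\br\ge1$ only for the director, so in this case $\br$ may be replaced by $\|\rho_0\|_\infty>0$. Theorem \ref{T1} then also extends the criteria of \cite{Li,W} for those equations.
\end{remark}

The solutions in \cite{LT,XZ} obey $\rho\le2\br$. The next result shows that no such bound holds here, and that the director cannot be treated like the velocity in (C).

\begin{theorem}\label{T2}
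There is $c_0>0$ such that the following holds for all $\ve\in(0,\ve_0]$ and $N\ge1$.

(i) There are admissible data satisfying (A), with $0<\rho_0\le1$, $\theta_0=0$, $d_0$ constant and $\|u_0\|_{\dot H^{1/2}}\le\ve$, whose global solution has $\sup_{x,t}\rho>N$.

(ii) There are admissible data with $\rho_0\equiv0$ and $\|\nabla d_0\|_3\le\ve$ for which no strong solution satisfies both $\|u\|_\infty+\|\nabla d\|_\infty\le c_0t^{-1/2}$ and $\|\theta\|_\infty\le N/t$ on $(0,1]$.
\end{theorem}

\begin{remark}
By (ii), the decay estimates of Theorem \ref{T1} become false if $[\nabla d_0]_1$ is replaced by $\|\nabla d_0\|_3$ in (A) or (C). We do not know whether global existence itself persists under that hypothesis, nor whether (C) suffices for $\lambda\ge7\mu$. Inflation of the temperature in critical Besov spaces, away from vacuum, was found by Chen, Miao and Zhang \cite{CMZ}.
\end{remark}

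The main difficulty is the density. For critical data the effective viscous flux has size $\ve/t$, which is integrable neither at zero nor at infinity. We therefore propagate the first bound in (\ref{den}) instead of an $L^\infty$ bound. Each doubling of time costs a factor $e^{C\ve}$, and the weight $t^{-1/8}$ gains a factor $2^{-1/8}$, so this bound closes. All other estimates have to be made with only this information on $\rho$. At the lowest order we use energies truncated at a level adapted to the time scale. At the next order we use the flux and the material derivatives as in Hoff \cite{H1,H2}. The multiplier $|u|^{m-2}u$ and the resulting restriction $\lambda<7\mu$ are classical; see \cite{H1,SWZ}. In case (C) we apply this multiplier to the pair $(u,\dot u)$, which avoids any bound on $\|\nabla u\|_2$.

Sections 2 and 3 contain the lower and the higher order estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. Appendix A derives the differentiated equations and justifies the energy identities.

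\section{Scaling invariant lower order a priori estimates}

We start from the local theory \cite[Lemma 2.1]{LT}, which involves neither smallness nor an extra condition on the viscosities; see also \cite{CK,FLN,XZ}.

\begin{lemma}\label{loc}
Let the data be admissible, with
$$\|\rho_0\|_{H^1\cap W^{1,q}}+\|(u_0,\theta_0)\|_{D_0^1\cap D^2}+\|\nabla d_0\|_{H^2}+\|(\sqrt{\rho_0}\theta_0,g_1,g_2)\|_2\le\Phi_0.$$
Then there is a unique strong solution on $[0,T_0]$, where $T_0>0$ depends only on $\Phi_0$, $q$ and the parameters of the system.
\end{lemma}

Since $\mathcal Q\ge0$, testing (\ref{1.3}) with $\min\{\theta,0\}$ shows that $\theta\ge0$.

\medskip\noindent{\bf Normalization.}
Put $a=\br\ge1$ and replace the solution by $(a^{-1}\rho,au,a^2\theta,d)(x,at)$, keeping the same letters. Set
\begin{gather*}
n=\nabla d,\quad h=\dot d,\quad M=a\big(\partial_id\cdot\partial_jd-\tfrac12|n|^2\delta_{ij}\big)_{ij},\\
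S=\mu(\nabla u+(\nabla u)^t)+\lambda\dv u\,\mathbb I,\quad\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\dv,\quad\nu=2\mu+\lambda.
\end{gather*}
Then $\rho_0\le1$, equation (\ref{1.1}) is unchanged, and
\begin{align}
\rho\dot u&=\mathcal Lu-\dv(P\mathbb I+M),\label{u}\\
c_v\rho\dot\theta&=\kappa\Delta\theta+g,& g&:=\mathcal Q(\nabla u)-P\dv u+|h|^2,\label{th}\\
d_t-a\Delta d&=f,& f&:=-u\cdot\nabla d+a|n|^2d.\label{d}
\end{align}
As $|d|=1$, we have $|h|\le a|\Delta d|$ and $\dv M=h\cdot\nabla d$. The new data satisfy (A), (B) or (C) with the powers of $\br$ in front of the terms in $u_0$ and $\theta_0$ deleted, and $a^{3/4}[n_0]_1\le\ve$. The notation $X\ls Y$ means $X\le CY$ with $C$ depending only on $R,c_v,\mu,\lambda,\kappa$. In particular, $C$ is independent of $a$.

Since $u\in L^2(0,T;W^{1,\infty})$, we can define $J$ and $\sigma$ along particle paths by
$$\dot J+J\dv u=0,\quad J|_{t=0}=1,\qquad\dot\sigma=0,\quad\sigma|_{t=0}=\rho_0.$$
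Then $\rho=\sigma J\le J$ and $\int\sigma^pJ=\int\rho_0^p$ for $p\ge2$.

\medskip\noindent{\bf The a priori assumption.}
In cases (A) and (B) let $m=2$. In case (C) fix $m\in(3,4]$ with
\begin{equation}\label{m}
(\mu+\lambda)(m-2)^2<4\mu(m-1),
\end{equation}
which is possible because $\lambda<7\mu$. Put $r=\frac{3m}{m+1}\in[2,\frac{12}5]$. Let $\Gamma(t)=1$ in cases (A) and (C), and
$$\Gamma(t)=\max\{1,t^{\frac14}\|\rho_0\|_3^{-\frac12}\}$$
in case (B). Here we may assume $\rho_0\not\equiv0$, since otherwise (B) is the same as (A).

If (\ref{scal}) multiplies a field $w$ by $\tau^{k/2}$, we write
$$\sn w_p=t^{\frac k2-\frac3{2p}}\|w(t)\|_p,\qquad\sn w_{p_1,p_2}=\sn w_{p_1}+\sn w_{p_2}.$$
Thus $k=0$ for $J$; $k=1$ for $u,n$; $k=2$ for $\theta,P,h,M$; $k=4$ for $\rho\dot\theta$; and each gradient adds one. Define
\begin{gather*}
\mathcal V(t)=\begin{cases}\sn{\nabla u}_{2,4},&m=2,\\ \sn u_{12}+\sn{\nabla u}_{4,6},&m>2,\end{cases}\qquad
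\mathcal D(t)=a^{\frac12}\sn n_4+a\sn{\nabla n}_{2,4},\\
\mathcal A(t)=\Big(\int_{t/2}^t\sn{\rho\dot\theta}_r^m\frac{ds}s\Big)^{\frac1m},\\
\mathcal H(t)=\mathcal V+\mathcal D+\mathcal A+\Gamma^{-1}\sn{\nabla\theta}_{2,4}+\sn P_{2,4}+\sn{(J-1)_+}_{12}.
\end{gather*}
For a strong solution $\mathcal H$ is continuous and $\mathcal H(0+)=0$. For the last term this follows from $\dv u\in L^2(0,T;L^{12}\cap L^\infty)$, which gives $\|J(t)-1\|_{12}=O(t^{1/2})$. Until Proposition \ref{P} we assume
\begin{equation}\label{H}
\mathcal H(t)\le\delta\quad\text{on }(0,T],\qquad\text{where }\ve\le\delta\le1,
\end{equation}
and we set $\eta=(\ve/\delta)^{3/4}+\delta^{1/2}\le2$. Note that
$$\ve+\delta^{\frac32}\le\eta\delta,\qquad\ve^{\frac32}\delta^{\frac12}+\delta^3\le(\eta\delta)^2.$$
Our goal is $\mathcal H\ls\eta^{1/4}\delta$ on $(0,T]$.

The scaling (\ref{scal}) preserves the equations, the number $a$ and the hypotheses on the data. It turns $\mathcal H(t)$ and $\Gamma(t)$ into $\mathcal H(\tau t)$ and $\Gamma(\tau t)$. So we may take $T=1$, and every estimate that we prove also holds for the rescaled solutions with $\tau\le1$. In particular, \emph{an estimate proved on $[\frac12,1]$ extends to $I:=[\frac14,1]$}, by taking $\tau=\frac12$. We write $\Gamma=\Gamma(1)$ and $\chi(t)=t-\frac14$. Mixed norms $L^sL^p$ are taken over $I\times\mathbb R^3$, and
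$$\tn w=\|\sqrt\rho w\|_{L^\infty L^2}+\|\nabla w\|_{L^2L^2}.$$

By (\ref{H}) and the Sobolev inequalities, on $(0,1]$,
\begin{equation}\label{con}
\sn u_{12,\infty}+\sn{\nabla u}_4+a\sn n_{6,\infty}+\sn h_{2,4}+\Gamma^{-1}\sn\theta_\infty\ls\delta,\qquad\sn M_{2,\infty}\ls\delta^2.
\end{equation}
Let $\beta=J1_{\{J>2\}}\le2(J-1)_+$. Then
\begin{equation}\label{beta}
\rho\le\min\{\rho,2\}+\beta,\qquad\int\beta^p\le\int\beta^{12}\ls t^{\frac32}\quad(1\le p\le12).
\end{equation}
The next lemma takes the place of an upper bound for the density.

\begin{lemma}\label{wt}
For $t\in I$,
\begin{gather}
\|\rho w\|_2\ls\Gamma^{-1}(\|\sqrt\rho w\|_2+\|w\|_6),\qquad\|\rho w\|_4\ls\Gamma^{-1}(\|\sqrt\rho w\|_2+\|w\|_\infty),\label{w1}\\
\|\rho w\|_4\ls\|\rho^{\frac1m}w\|_m+\|w\|_{3m}.\label{w2}
\end{gather}
For $w\in L^2(I;D^1_0)$,
\begin{equation}\label{w3}
\|\rho w\|_{L^2L^2}+\|\rho w\|_{L^mL^r}\ls\Gamma^{-1}\tn w.
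\end{equation}
\end{lemma}

\begin{pf}
We have $\min\{\rho,2\}\le2\rho^s$ for $0\le s\le1$. So (\ref{beta}) and H\"older's inequality give (\ref{w1}) when $\Gamma=1$. They also give (\ref{w2}), since $m\le4\le3m$ and $\frac14-\frac1{3m}\ge\frac1{12}$.

If $\Gamma>1$, then $\ell:=\|\rho_0\|_3=\Gamma^{-2}<1$, and $\int\sigma^pJ\le\ell^3$ for $p\ge3$. For $p=3,4$, H\"older's inequality with respect to $J\,dx$ gives
$$\int\rho^p\le8\ell^3+\Big(\int\sigma^6J\Big)^{\frac p6}\Big(\int\beta^{\frac{5p}{6-p}}\Big)^{1-\frac p6}\ls\ell^{\frac p2}.$$
Thus $\|\rho\|_3+\|\rho\|_4\ls\Gamma^{-1}$, and (\ref{w1}) follows again.

The $L^2L^2$ bound in (\ref{w3}) is a consequence of (\ref{w1}). If $m>2$, then $\Gamma=1$, and $\rho\le2\rho^{3/8}+\rho^{1/4}\beta^{3/4}$ gives
$$\|\rho w\|_{\frac{12}5}\ls\|\sqrt\rho w\|_2^{\frac34}\|w\|_6^{\frac14}+\|\beta\|_9^{\frac34}\|\sqrt\rho w\|_2^{\frac12}\|w\|_6^{\frac12}.$$
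Hence $\|\rho w\|_{L^4L^{12/5}}\ls\tn w$. The space $L^mL^r$ interpolates between $L^2L^2$ and $L^4L^{12/5}$.
\end{pf}

\begin{lemma}\label{dir}
We have $\mathcal D(1)\ls\ve+\delta^2$.
\end{lemma}

\begin{pf}
Since $|\nabla f|\ls|\nabla u||n|+(|u|+a|n|)|\nabla n|+a|n|^3$, (\ref{H}) and (\ref{con}) give
\begin{equation}\label{f}
\|\nabla f\|_2\ls\delta^2a^{-\frac12}t^{-\frac34},\qquad\|\nabla f\|_4\ls\delta^2t^{-\frac98}.
\end{equation}
The definition of $[n_0]_1$ gives $\|\nabla e^{s\Delta}n_0\|_2\ls s^{-1/4}[n_0]_1$. By the smoothing of the heat flow,
$$\|\nabla e^{s\Delta}n_0\|_4\ls s^{-\frac58}[n_0]_1,\qquad\|e^{s\Delta}n_0\|_4\le\int_s^\infty\|\Delta e^{s'\Delta}n_0\|_4ds'\ls s^{-\frac18}[n_0]_1.$$
Also, for $0<s\le1$ and $a\ge1$,
$$a^{\frac12}\|e^{as\Delta}w\|_4+a\|\nabla e^{as\Delta}w\|_2+a\|\nabla e^{as\Delta}w\|_4\ls a^{\frac12}s^{-\frac78}\|w\|_2.$$
Duhamel's formula for $n_t-a\Delta n=\nabla f$ now yields
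$$\mathcal D(1)\ls a^{\frac34}[n_0]_1+\delta^2\int_0^1(1-t)^{-\frac78}t^{-\frac34}dt\ls\ve+\delta^2.$$
\end{pf}

In the following lemma $Z$ is a vector field or a pair of vector fields, and $\mathcal L$ and $\dv$ act on each field separately. For $k>0$ put
$$\phi=\min\{|Z|,k\}^{m-2},\qquad\Phi_k(s)=\int_0^s\min\{\xi,k\}^{m-2}\xi\,d\xi.$$

\begin{lemma}\label{Lm}
There is $c>0$, independent of $k$, such that $-\langle\mathcal LZ,\phi Z\rangle\ge2c\int\phi|\nabla Z|^2$ for $Z\in D_0^1$. If $Z\in L^2_tD_0^1$, $\rho\Phi_k(|Z|)\in L^\infty_tL^1$ and $\rho\dot Z=\mathcal LZ+\dv B$ with $B\in L^2_tL^2$, then
\begin{equation}\label{Z}
\frac d{dt}\int\rho\Phi_k(|Z|)+c\int\phi|\nabla Z|^2\le C\int\phi|B|^2.
\end{equation}
\end{lemma}

\begin{pf}
Integrate by parts and recall that $\mu+\lambda>0$. Where $|Z|\ge k$, the integrand is at least $\mu\phi|\nabla Z|^2$. Where $|Z|<k$, it is at least $\phi$ times
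\begin{align*}
&\mu|\nabla Z|^2+\mu(m-2)|\nabla|Z||^2+(\mu+\lambda)\big(|\dv Z|^2-(m-2)|\dv Z||\nabla|Z||\big)\\
&\qquad\ge\mu|\nabla Z|^2+\big(\mu(m-2)-\tfrac14(\mu+\lambda)(m-2)^2\big)|\nabla|Z||^2.
\end{align*}
The first claim follows from $|\nabla|Z||\le|\nabla Z|$ and (\ref{m}), which also holds for $m=2$. For the second, test the equation with $\phi Z$ (see Appendix A) and use $|\nabla(\phi Z)|\le3\phi|\nabla Z|$.
\end{pf}

In case (C), since $m>3$,
$$\int\rho_0\Phi_k(|u_0|)\le\ve^3\int_0^\infty\min\{\xi,k\}^{m-2}\xi^{-2}d\xi\ls\ve^3k^{m-3}.$$
So (\ref{Z}) with $Z=u$ gives in this case, for every $k>0$,
\begin{equation}\label{uk}
\sup_{t\le1}\int\rho\Phi_k(|u|)+\int_0^1\!\!\int\min\{|u|,k\}^{m-2}|\nabla u|^2\ls\ve^3k^{m-3}+k^{m-2}\int_0^1\|(P,M)\|_2^2dt.
\end{equation}

\begin{lemma}\label{tlow}
We have
$$\tn\theta\ls\eta\delta\Gamma,\qquad\int_0^1\|P\|_2^2dt\ls(\eta\delta)^2.$$
In case (A) with $\theta_0=0$, one may replace $\eta$ by $\delta^{1/2}$.
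\end{lemma}

\begin{pf}
Let $\psi_K(s)=\int_0^s\min\{\xi,K\}d\xi$. For $w\ge0$ the layer cake formula gives
\begin{equation}\label{psi}
\int\rho_0\psi_K(w)\le4K^{\frac12}\|w\|_{L^{3/2,\infty}(\rho_0)}^{\frac32}.
\end{equation}

\emph{Cases (A) and (B).} Choose $K=C\delta\Gamma>\sup_I\|\theta\|_\infty$ and test (\ref{th}) with $\min\{\theta,K\}$ on $(0,1)$. Since $\|g\|_1\ls\delta^2t^{-1/2}$ and $\theta<K$ on $I$,
$$\tn\theta^2\ls\int\rho_0\psi_K(\theta_0)+K\delta^2.$$
The first term on the right is $\ls\ve^{3/2}\delta^{1/2}$ in case (A), by (\ref{psi}). In case (B) it is at most $\|\sqrt{\rho_0}\theta_0\|_2^2\le\ve^2\Gamma^2$. It vanishes if $\theta_0=0$.

\emph{Case (C).} Let $W=|u|^2+c_v\theta$. From (\ref{u}), (\ref{th}) and the identity
$$\mathcal Q(\nabla u)=\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2+\mu\dv(u\cdot\nabla u-u\dv u)$$
we obtain
\begin{align*}
\rho\dot W-\frac\kappa{c_v}\Delta W-\dv B&=-\mu|\nabla u|^2-(\mu+\lambda)(\dv u)^2+P\dv u+2M:\nabla u+|h|^2\\
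&\le C(P^2+|M|^2+|h|^2),
\end{align*}
where
$$B=2(S-P\mathbb I-M)u-\frac\kappa{c_v}\nabla|u|^2-\mu(u\cdot\nabla u-u\dv u).$$
Thus $|B|\ls|u|(|\nabla u|+P+|M|)$. Choose $K=C\delta>\sup_I\|W\|_\infty$. By (\ref{uk}) with $k=K^{1/2}$, multiplied by $k^{4-m}$,
$$\int_0^1\!\!\int_{\{W<K\}}|u|^2|\nabla u|^2\ls\ve^3K^{\frac12}+K\delta^2\ls\delta^3.$$
Now test with $\min\{W,K\}$. As $\|W_0\|_{L^{3/2,\infty}(\rho_0)}\ls\ve$, (\ref{psi}) gives
$$\tn W^2\ls\ve^{\frac32}K^{\frac12}+\delta^3+K\int_0^1\|(P,M,h)\|_2^2dt\ls(\eta\delta)^2.$$
The bound for $\theta$ follows from $0\le c_v\theta\le W$ and $|\nabla\theta|\ls|\nabla W|+|u||\nabla u|$.

In all cases, (\ref{w3}) and rescaling give $\int_{\tau/2}^\tau\|P\|_2^2dt\ls(\eta\delta)^2\tau^{1/2}$ for $\tau\le1$. We sum over $\tau=2^{-j}$.
\end{pf}

\begin{lemma}\label{ulow}
If $m=2$, then $\|\nabla u\|_{L^2L^2}\ls\eta\delta$. If $m>2$, then $\sup_I\int\rho|u|^m\ls\eta^2\delta^m$.
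\end{lemma}

\begin{pf}
For $m>2$, use (\ref{uk}) with $k=C\delta>\sup_I\|u\|_\infty$ and Lemma \ref{tlow}.

For $m=2$, choose a time independent $v\in D_0^1$ with $\|\sqrt{\rho_0}(u_0-v)\|_2+\|\nabla v\|_2\le2\ve$. Then $w=u-v$ solves
$$\rho\dot w=\mathcal Lw+\mathcal Lv-\dv(P\mathbb I+M)-\rho u\cdot\nabla v.$$
By (\ref{con}) and (\ref{beta}),
$$\Big|\int\rho(u\cdot\nabla v)\cdot w\Big|\ls\delta\ve t^{-\frac12}\|\rho w\|_2\ls\ve\big(t^{-\frac12}\|\sqrt\rho w\|_2+\|\nabla w\|_2\big).$$
Therefore
$$\frac d{dt}\|\sqrt\rho w\|_2^2+\mu\|\nabla w\|_2^2\ls\ve^2t^{-\frac12}+\|(P,M)\|_2^2+t^{-\frac12}\|\sqrt\rho w\|_2^2$$
on $(0,1)$. Gr\"onwall's inequality and Lemma \ref{tlow} finish the proof.
\end{pf}

\section{Scaling invariant higher order estimates}

We keep the assumption (\ref{H}). For a vector field $V$ put $V^\sharp=\dot V+V\dv u-V\cdot\nabla u$, and apply this row by row to matrices. The energy $E=\frac12|u|^2+c_v\theta$ satisfies
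\begin{equation}\label{E}
\rho\dot E=\dv F+h\cdot d_t,\qquad F=\kappa\nabla\theta+(S-P\mathbb I)u.
\end{equation}
It is shown in Appendix A that
\begin{equation}\label{dot}
\rho\ddot u=\mathcal L\dot u+\dv B_1,\qquad\rho\ddot E=\frac\kappa{c_v}\Delta\dot E+\dv B_2+b_2,
\end{equation}
where, with $\Xi=|\nabla u|^2+P|\nabla u|+\rho|\dot\theta|+|M^\sharp|$,
\begin{equation}\label{B}
\begin{aligned}
|B_1|&\ls\Xi,\\
|B_2|&\ls|\nabla u||\nabla\theta|+|u||\nabla\dot u|+|\dot u||\nabla u|+P|\dot u|+|u|\Xi,\\
|b_2|&\ls|h||\dot h|+|h|^2|\nabla u|+|h||\dot u||n|+|M^\sharp||\nabla u|.
\end{aligned}
\end{equation}
We shall use the maximal regularity of the heat equation: if $w$ vanishes at the initial time and $1<s,p<\infty$, then $\|w_t\|_{L^s_tL^p}\le C_{s,p}\|w_t-a\Delta w\|_{L^s_tL^p}$. The constant is independent of $a$, as one sees by rescaling $x$. Let
$$A=\sup_{t\le1}\mathcal A(t)\le\delta.$$

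\begin{lemma}\label{nt}
We have $\|n_t\|_{L^4L^p}\ls\delta$ for $2\le p\le4$, and $\|M^\sharp\|_{L^4L^p}\ls\delta^2$ for $\frac32\le p\le4$. Moreover, $\|\Xi\|_{L^mL^r}\ls\delta^2+A$.
\end{lemma}

\begin{pf}
Write $n$ by Duhamel's formula from $t=\frac18$, and let $p=2,4$. On $I$, the time derivative of the free part has $L^p$ norm $\ls a^{1/2}\|\nabla n(\frac18)\|_p\ls\delta$. The other part is bounded by maximal regularity and (\ref{f}). Next,
$$|M^\sharp|\ls a|n|\,\big(|n_t|+|u||\nabla n|+|n||\nabla u|\big).$$
The factor $a|n|$ is $O(\delta)$ in $L^\infty(L^6\cap L^\infty)$, and the bracket is $O(\delta)$ in $L^4(L^2\cap L^4)$. Finally, the first two terms of $\Xi$ have $L^r$ norm $\ls\|(\nabla u,P)\|_4\|\nabla u\|_p$, where $\frac1p=\frac1r-\frac14$. Here $p=4$ if $m=2$, and $4\le p\le6$ if $m>2$.
\end{pf}

\begin{lemma}\label{udot}
Let $Z=\dot u$ if $m=2$, and $Z=(u,\dot u)$ if $m>2$. Then
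$$U:=\|\rho^{\frac1m}Z\|_{L^\infty L^m}+\|Z\|_{L^mL^{3m}}+\Big(\int_I\!\int|Z|^{m-2}|\nabla Z|^2\Big)^{\frac1m}\ls\eta^{\frac12}\delta+A\ls\delta.$$
\end{lemma}

\begin{pf}
It is enough to prove the bound on $[\frac12,1]$, because $A$ does not increase under (\ref{scal}) with $\tau\le1$. By (\ref{u}) and (\ref{dot}),
\begin{equation}\label{chiu}
\rho(\chi\dot u)^{\textstyle\cdot}=\mathcal L(\chi\dot u)+\dv(\chi B_1+S-P\mathbb I-M).
\end{equation}
If $m=2$, the last bracket is $O(\eta\delta+A)$ in $L^2L^2$ by Lemmas \ref{tlow}, \ref{ulow} and \ref{nt}, and (\ref{Z}) gives the claim.

Let $m>2$, and put $Y=(u,c_1\chi\dot u)$ with $0<c_1\le1$. Then
$$\rho\dot Y=\mathcal LY+\dv\big((0,c_1S)+B\big),\qquad|B|\ls P+|M|+\Xi.$$
Since $|S|\ls|\nabla Y|$, we can fix $c_1$, depending only on $\mu$ and $\lambda$, so that the contribution of $c_1S$ to (\ref{Z}) is absorbed by the left side. With $y=\min\{|Y|,k\}$, the H\"older and Sobolev inequalities give
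$$\int y^{m-2}|B|^2\le\|y\|_{3m}^{m-2}\|B\|_r^2,\qquad\|y\|_{3m}^m\ls\int y^{m-2}|\nabla Y|^2.$$
By Young's inequality, for some $c'>0$,
$$\frac d{dt}\int\rho\Phi_k(|Y|)+c'\Big(\int y^{m-2}|\nabla Y|^2+\|y\|_{3m}^m\Big)\le C\|B\|_r^m.$$
At $t=\frac14$ the first integral is $\ls\eta^2\delta^m$, by Lemma \ref{ulow}. Also $\|B\|_{L^mL^r}\ls\eta\delta+A$, by (\ref{w3}) and Lemmas \ref{tlow} and \ref{nt}. Integrate in time, let $k\to\infty$, and note that $\eta^{2/m}\ls\eta^{1/2}$.
\end{pf}

\begin{lemma}\label{mix}
We have
$$\big\|\sqrt\rho|u||\dot u|\big\|_{L^\infty L^2}+\big\||u||\nabla u|+|u||\nabla\dot u|+|\dot u||\nabla u|+P|\dot u|\big\|_{L^2L^2}+\big\||\dot u||n|\big\|_{L^2L^3}\ls\delta^2.$$
\end{lemma}

\begin{pf}
We know that $\|\dot u\|_{L^2L^{3m}}\ls\delta$, with $6\le3m\le12$. This handles the terms with $P$ and $n$, which are $O(\delta)$ in $L^2\cap L^4$ and $L^4\cap L^6$ respectively. If $m=2$, the rest follows from $U\ls\delta$ and $\|u\|_\infty+\|\nabla u\|_2+\|\nabla u\|_3\ls\delta$.

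Let $m>2$ and $z=(|Z|-\delta)_+$. Then
$$|u|^2+\min\{|Z|,\delta\}^2\ls\delta^{4-m}|Z|^{m-2},\qquad|\dot u|\le\min\{|Z|,\delta\}+z.$$
In view of Lemma \ref{udot}, only $z|\nabla u|$ remains to be estimated. Testing (\ref{u}) with $z^2u$ at a fixed time gives
$$\int z^2|\nabla u|^2\ls\|u\|_\infty^2\|\nabla z\|_2^2+\|(P,M)\|_3^2\|z\|_6^2+\|u\|_\infty\int\rho|\dot u|z^2\ls\delta^2\|\nabla z\|_2^2+\delta^4,$$
where we used $|\dot u|z^2\le\delta^{3-m}|Z|^m$. Finally, $\|\nabla z\|_{L^2L^2}^2\le\delta^{2-m}U^m\ls\delta^2$.
\end{pf}

\begin{lemma}\label{tdot}
We have $\tn{\dot\theta}\ls\eta\delta\Gamma$, $A\ls\eta\delta$ and $U\ls\eta^{1/2}\delta$.
\end{lemma}

\begin{pf}
On $I$ we have $\|d_t\|_3\le\|h\|_3+\|u\|_{12}\|n\|_4\ls\delta$. Moreover,
\begin{equation}\label{ft}
|f_t|\ls|\dot u||n|+|u||\nabla u||n|+(|u|+a|n|)|n_t|+a|n|^2|d_t|,
\end{equation}
so $\|f_t\|_{L^2L^3}\ls\delta^2$ by (\ref{con}) and Lemmas \ref{nt} and \ref{mix}. Maximal regularity for $(\partial_t-a\Delta)(\chi d_t)=d_t+\chi f_t$ shows that $d_{tt}$ is $O(\delta)$ in $L^2(\frac12,1;L^3)$, and hence in $L^2L^3$. Since
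$$\dot h=d_{tt}+2u\cdot\nabla d_t+\dot u\cdot\nabla d+u_iu_j\partial_i\partial_jd,$$
we get $\|\dot h\|_{L^2L^3}\ls\delta$. By (\ref{B}),
$$\|b_2\|_{\frac65}\ls\|h\|_2\big(\|\dot h\|_3+\||\dot u||n|\|_3\big)+\big(\|h\|_{\frac{24}7}^2+\|M^\sharp\|_{\frac{12}7}\big)\|\nabla u\|_4.$$
Thus $b_2$ and $h\cdot d_t$ are $O(\delta^2)$ in $L^2L^{6/5}$.

Since $0\le\frac12-\frac1r\le\frac1{12}$, we have $\||u|\Xi\|_2\ls\delta\|\Xi\|_r$. Also $\|\nabla u\|_4\|\nabla\theta\|_4\ls\delta^2\Gamma$. Lemmas \ref{tlow}, \ref{nt} and \ref{mix} therefore give
$$\|B_2\|_{L^2L^2}\ls\delta^2\Gamma,\qquad\|F\|_{L^2L^2}\ls\eta\delta\Gamma.$$
By (\ref{E}) and (\ref{dot}),
$$\rho(\chi\dot E)^{\textstyle\cdot}=\frac\kappa{c_v}\Delta(\chi\dot E)+\dv(\chi B_2+F)+\chi b_2+h\cdot d_t.$$
Testing with $\chi\dot E$ gives $\tn{\chi\dot E}\ls\eta\delta\Gamma$, and the factor $\chi$ is removed by rescaling. Now $c_v\dot\theta=\dot E-u\cdot\dot u$, and $\tn{u\cdot\dot u}\ls\delta^2$ by Lemma \ref{mix}. This proves the first claim. The second follows from (\ref{w3}), applied at every scale $\tau\le1$, and the third from Lemma \ref{udot}.
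\end{pf}

\begin{lemma}\label{pt}
On $I$ we have $\Gamma^{-1}\sn{\nabla\theta}_{2,4}+\sn P_{2,4}\ls\eta\delta$ and $\mathcal V\ls\eta^{1/4}\delta$.
\end{lemma}

\begin{pf}
By continuity it suffices to consider almost every $t$. We use two general inequalities. First, differentiating $\|\nabla w\|_2^2$ gives
\begin{equation}\label{gr}
\Big|\frac d{dt}\|\nabla w\|_2\Big|\le\|\nabla\dot w\|_2+C\|\nabla u\|_4\|\nabla w\|_4,\qquad w=u\text{ or }\theta.
\end{equation}
Second, fix $\varphi$ with $\widehat\varphi\in C_c^\infty$ equal to one near the origin. Suppose that $w\in D_0^1$ and that $\Delta w$ or $\mathcal Lw$ equals $\sum_iw_i+\dv B$. Mikhlin's theorem and the Sobolev embedding, applied to $w-\varphi*w$, give for $p=4,6$
\begin{equation}\label{ell}
\|\nabla w\|_p\ls\|\nabla\varphi*w\|_p+\sum_i\|w_i\|_{s_i}+\|B\|_p\qquad\text{if }\ \frac1p\le\frac1{s_i}\le\frac1p+\frac13.
\end{equation}
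The first term on the right is $\ls\|\nabla w\|_2$.

By (\ref{gr}) and Lemmas \ref{tlow} and \ref{tdot}, $\|\nabla\theta\|_2\ls\eta\delta\Gamma$ on $I$. By (\ref{beta}),
\begin{equation}\label{sp}
\|\rho w1_{\{J\le2\}}\|_2+\|\rho w1_{\{J>2\}}\|_{\frac{12}7}\ls(1+\|\beta\|_6^{\frac12})\|\sqrt\rho w\|_2\ls\|\sqrt\rho w\|_2.
\end{equation}
We use this with $w=\dot\theta$ and apply (\ref{ell}) to (\ref{th}). As $\|g\|_2\ls\delta^2$, we get $\|\nabla\theta\|_4\ls\eta\delta\Gamma$. Hence $\|\theta\|_\infty\ls\eta\delta\Gamma$, and (\ref{w1}) gives the bound for $P$. If $m=2$, the same use of (\ref{gr}), (\ref{ell}) and (\ref{sp}), now for (\ref{u}), gives $\mathcal V\ls\eta^{1/2}\delta$.

Let $m>2$. Testing (\ref{u}) with $|u|^{m-2}u$ and using Lemma \ref{Lm}, we find
$$\int|u|^{m-2}|\nabla u|^2\ls U^m+\delta^{m-2}\|(P,M)\|_2^2\ls\eta\delta^m.$$
So $v=|u|u$ satisfies $\|\nabla v\|_2^2\ls\eta\delta^4$, and $\|u\|_{12}\ls\eta^{1/4}\delta$. The elementary inequality $|\xi-\zeta|^2\le2\big||\xi|\xi-|\zeta|\zeta\big|$ gives $\|u(\cdot-y)-u\|_4^2\le2|y|\|\nabla v\|_2$. Since $\int\nabla\varphi=0$, this and Bernstein's inequality yield
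$$\|\nabla\varphi*u\|_6\ls\|\nabla\varphi*u\|_4\le\int|\nabla\varphi(y)|\,\|u(\cdot-y)-u\|_4\,dy\ls\eta^{\frac14}\delta.$$
Next, because $\frac{2(m-1)}{m-2}\le4$, (\ref{beta}) gives
$$\|\rho\dot u1_{\{J\le2\}}\|_m+\|\rho\dot u1_{\{J>2\}}\|_2\ls\|\rho^{\frac1m}\dot u\|_m\le U.$$
Finally, $\|P\|_6\ls\|\theta\|_6+\|\beta\|_6\|\theta\|_\infty\ls\eta\delta$. Applying (\ref{ell}) to (\ref{u}) with $p=4,6$ completes the proof.
\end{pf}

\begin{lemma}\label{rho}
The effective viscous flux $G=\nu\dv u-P$ satisfies $\|G\|_{L^2(I;W^{1,4})}\ls\eta^{1/4}\delta$. Moreover,
$$\sup_{t\le1}\sn{(J-1)_+}_{12}\ls\eta^{\frac14}\delta.$$
\end{lemma}

\begin{pf}
By (\ref{u}), $\Delta G=\dv(\rho\dot u+\dv M)$. Thus $\|\nabla G\|_4\ls\|\rho\dot u\|_4+\|h\|_4\|n\|_\infty$, and the first claim follows from (\ref{w2}) and Lemmas \ref{tdot} and \ref{pt}. In particular,
\begin{equation}\label{G}
\int_I(\|G\|_{12}+\|G\|_\infty)dt\ls\eta^{\frac14}\delta.
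\end{equation}
Since $P\ge0$, we have $-\dv u\le|G|/\nu$. Hence $b=(J-1)_+$ satisfies
$$\frac d{dt}\int b^{12}=-\int(11b^{12}+12b^{11})\dv u\le\frac{12}\nu\big(\|G\|_\infty\|b\|_{12}^{12}+\|G\|_{12}\|b\|_{12}^{11}\big).$$
As $\|b\|_{12}\le1$ by (\ref{H}), it follows from (\ref{G}) that
$$\|b(1)\|_{12}\le\|b(\tfrac12)\|_{12}+C\eta^{\frac14}\delta.$$
Apply this at every scale $\tau\le1$. The finite number $X=\sup_{t\le1}t^{-1/8}\|b(t)\|_{12}$ then satisfies $X\le2^{-1/8}X+C\eta^{1/4}\delta$, which is the second claim.
\end{pf}

\begin{proposition}\label{P}
There are $\ve_0>0$ and $K_0\ge1$, depending only on $R,c_v,\mu,\lambda,\kappa$, such that for $\ve\le\ve_0$ every strong solution on $[0,T]$ satisfies (\ref{H}) with $\delta=K_0\ve$. Consequently, all the estimates above hold at every scale $\tau\le T$.
\end{proposition}

\begin{pf}
By Lemmas \ref{dir}, \ref{tdot}, \ref{pt} and \ref{rho} and rescaling, (\ref{H}) on an interval $(0,T']$ implies $\mathcal H\le C_*\eta^{1/4}\delta$ on that interval. For $\delta=K_0\ve$ we have $\eta=K_0^{-3/4}+(K_0\ve)^{1/2}$. Choose first $K_0$ and then $\ve_0\le1/K_0$ so that $C_*\eta^{1/4}\le\frac12$. The claim follows because $\mathcal H$ is continuous and $\mathcal H(0+)=0$.
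\end{pf}

\section{Proof of Theorem \ref{T1}}

\begin{pf}[Proof of Theorem \ref{T1}]
Let $T_*$ be the maximal time of existence of the normalized solution given by Lemma \ref{loc}. Proposition \ref{P} applies for each $T<T_*$. Along particle paths $\dot\rho\le\rho|G|/\nu$, so (\ref{G}) gives $\|\rho(t)\|_\infty\le e^{C\ve}\|\rho(s)\|_\infty$ for $t/2\le s\le t$. Iteration gives the second bound in (\ref{den}), and the same bound holds for $J$. The other estimates of the theorem follow from (\ref{H}), (\ref{con}) and $\rho\le J$ on undoing the normalization. It remains to prove that $T_*=\infty$.

Suppose that $T_*<\infty$. From now on time norms are taken over $(T_*/2,T_*)$, and constants may depend on the solution and on $T_*$. By Sections 2 and 3,
\begin{gather*}
J,\rho,u,\theta,n\in L^\infty L^\infty,\qquad\nabla u,\nabla n,n,P\in L^\infty L^4,\qquad d_t\in L^\infty L^3,\\
\sqrt\rho\theta,\ \sqrt\rho\dot\theta,\ \nabla\theta,\ \nabla n,\ \nabla f,\ g\in L^\infty L^2,\qquad n_t,\ \Xi\in L^2L^2.
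\end{gather*}
Then $\|\rho\|_2^2\le\|J\|_\infty\|\rho_0\|_2^2$ is bounded, and (\ref{th}) gives $\nabla^2\theta\in L^\infty L^2$. Testing the first equation of (\ref{dot}) with $\dot u$ gives $\sqrt\rho\dot u\in L^\infty L^2$ and $\nabla\dot u\in L^2L^2$. By (\ref{gr}), $\nabla u\in L^\infty L^2$.

From $n_t-a\Delta n=\nabla f$ we get $n\in L^\infty L^2$. Hence $f_t\in L^2L^2$ by (\ref{ft}), and the energy estimate for $(\partial_t-a\Delta)d_t=f_t$ gives $n_t\in L^\infty L^2$. Thus $a\Delta n=n_t-\nabla f\in L^\infty L^2$. It follows that $n\in L^\infty H^2$ and $\dv M\in L^\infty(L^2\cap L^6)$.

The gradient of the density is estimated in the usual way. For $p=2,q$, equation (\ref{1.1}) and elliptic regularity for (\ref{u}) give
\begin{equation}\label{nr}
\frac d{dt}\|\nabla\rho\|_p\le C\big(\|\nabla u\|_\infty\|\nabla\rho\|_p+\|\nabla^2u\|_p\big),\qquad\|\nabla^2u\|_p\le C\big(1+\|\rho\dot u\|_p+\|\nabla\rho\|_p\big).
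\end{equation}
Let $\xi(t)=e+\|\nabla\dot u\|_2$, which is square integrable in time. The equations for $\Delta G$ and $\mu\Delta\operatorname{curl}u=\operatorname{curl}(\rho\dot u+\dv M)$ show that $\|\dv u\|_\infty+\|\operatorname{curl}u\|_\infty\le C\xi$. We recall the logarithmic inequality (see \cite{HLX})
$$\|\nabla u\|_\infty\le C\big(1+\|\nabla u\|_2\big)+C\big(\|\dv u\|_\infty+\|\operatorname{curl}u\|_\infty\big)\log(e+\|\nabla^2u\|_q).$$
With (\ref{nr}), it shows that $y=\log(e+\|\nabla\rho\|_q)$ satisfies $y'\le C\xi^2y$. So $\nabla\rho\in L^\infty L^q$ and $\nabla u\in L^1L^\infty$. Then (\ref{nr}) with $p=2$ gives $\nabla\rho,\nabla^2u\in L^\infty L^2$.

Return to the original variables. At almost every time near the maximal one, the solution is an admissible datum with
$$g_1=-\sqrt\rho\dot u,\qquad g_2=c_v\sqrt\rho\dot\theta+R\sqrt\rho\theta\dv u,$$
and the constant $\Phi_0$ can be taken independent of that time. Lemma \ref{loc} extends the solution beyond its maximal time, which is a contradiction. Uniqueness is part of Lemma \ref{loc}.
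\end{pf}

\section{Proof of Theorem \ref{T2}}

\begin{pf}[Proof of (i)]
Let $\alpha>0$ be small, $j=\lfloor\alpha^{-3/2}\rfloor$ and $L=2^{j+1}$. The field
$$v(x,t)=\alpha\nabla\int_1^Ls^{\frac12}(t+s)^{-\frac32}e^{-\frac{|x|^2}{4\nu(t+s)}}ds$$
solves $v_t=\nu\Delta v=\mathcal Lv$. If $|x|^2\le\nu t$, the Laplacian of the integrand is negative. Keeping only $t\le s\le2t$, we obtain
\begin{equation}\label{dv}
\dv v\le-c\alpha/t\qquad\text{for }|x|^2\le\nu t,\quad1\le t\le2^j.
\end{equation}
Take $u_0=v(\cdot,0)$, $\theta_0=0$, $d_0$ constant and $\rho_0=(1+|x|^2/\Lambda^2)^{-1}$, where $\Lambda$ is large in terms of $\alpha$. These data are admissible, because $u_0$ is a Schwartz function. From
$$|\widehat{u_0}(\xi)|\ls\alpha|\xi|\int_1^Ls^{\frac12}e^{-\nu s|\xi|^2}ds\ls\alpha|\xi|^{-2}$$
we get $[u_0]_1\ls\alpha$ and
$$\|u_0\|_{\dot H^{1/2}}^2\ls\alpha\int|\xi|^{-1}|\widehat{u_0}|\,d\xi\ls\alpha^2\log L\ls\alpha^{\frac12}.$$
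So the data are as required when $\alpha$ is small. By Remark \ref{R3}, Sections 2 and 3 apply with $a=1$ and $\delta=C\alpha$. In particular, a particle moves by at most $C\alpha\sqrt t$ up to time $t$.

Suppose that $\rho\le N$ everywhere, and allow the implicit constants to depend on $N$. The difference $w=u-v$ vanishes initially and solves
$$\rho\dot w=\mathcal Lw-\nabla P+(1-\rho)v_t-\rho u\cdot\nabla v.$$
The bound on $[u_0]_1$ gives
$$\|\nabla v\|_2\ls\alpha t^{-\frac14},\qquad\|v_t\|_2\ls\alpha t^{-\frac34},\qquad\|\nabla^2v\|_4\ls\alpha t^{-\frac98}.$$
From $(\rho-\sigma)^{\textstyle\cdot}=-\rho\dv u$ we get $\frac d{dt}\|\rho-\sigma\|_3\ls\|\nabla u\|_3\ls\alpha t^{-1/2}$, so $\|\rho-\sigma\|_3\ls\alpha t^{1/2}$. Also $0\le1-\sigma\le(|x|+\sqrt t)^2/\Lambda^2$. Hence, for $\Lambda$ large and $t\le L$,
$$\|(1-\rho)v_t\|_{\frac65}\ls\alpha^2t^{-\frac14},\qquad\|\sqrt\rho u\cdot\nabla v\|_2\ls\alpha^2t^{-\frac34}.$$
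The energy estimate for $w$ and the last assertion of Lemma \ref{tlow} give
$$\int_0^\tau\big(\|\nabla w\|_2^2+\|P\|_2^2\big)dt\ls\alpha^3\tau^{\frac12},\qquad\tau\le L.$$
Put $\widetilde G=G-\nu\dv v=\nu\dv w-P$, and rescale $\tau$ to $1$. By the last bound and Lemmas \ref{tlow} and \ref{rho},
$$\|\widetilde G\|_{L^2L^2}+\|\theta\|_{L^2L^6}\ls\alpha^{\frac32},\qquad\|(\nabla\widetilde G,\nabla\theta)\|_{L^2L^4}\ls\alpha.$$
We use $\|\widetilde G\|_\infty\ls\|\widetilde G\|_2^{1/7}\|\nabla\widetilde G\|_4^{6/7}$ and $\|P\|_\infty\ls\|\theta\|_6^{1/3}\|\nabla\theta\|_4^{2/3}$ to conclude that
\begin{equation}\label{dw}
\int_{\tau/2}^\tau\|\dv w\|_\infty dt\ls\alpha^{\frac{15}{14}},\qquad\tau\le L.
\end{equation}

For small $\alpha$, the mass initially in $\{|x|\le\sqrt\nu/4\}$ lies in $\{|x|\le\sqrt\nu/2\}$ at time $1$. So some particle in the latter ball has density at least $\frac1{16}$ at that time. Its path $X(t)$ satisfies $|X(t)|^2\le\nu t$ for $t\ge1$. Integrating $(\log\rho)^{\textstyle\cdot}=-\dv v-\dv w$ along this path, and using (\ref{dv}) and (\ref{dw}), we find
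$$\log N\ge-\log16+j\big(c\alpha\log2-C\alpha^{\frac{15}{14}}\big).$$
The right side tends to infinity as $\alpha\to0$, which is a contradiction.
\end{pf}

\begin{pf}[Proof of (ii)]
Let $\alpha$ be small, $\log L=\alpha^{-5/2}$ and $\omega(x)=(1+|x|^2)^{1/2}$. Put
$$\zeta=\omega^{-1}e^{-\omega/L},\qquad\psi=\alpha\zeta\cos x_1,\qquad d_0=(\cos\psi,\sin\psi,0).$$
Take $\rho_0\equiv0$, and let $u_0$ and then $\theta_0\ge0$ be the solutions in $D_0^1\cap D^2$ of the two compatibility conditions with $g_1=g_2=0$. These data are admissible, $a=1$, and
$$\|\nabla d_0\|_3\ls\alpha(\log L)^{\frac13}=\alpha^{\frac16}.$$

Let $\|w\|_*=\|\omega^{-1/2}w\|_2$ and $\Theta=\alpha(\log L)^{1/2}=\alpha^{-1/4}$. Then $\|\psi\|_*\ge c\Theta$ and $\|n_0\|_*\ls\Theta$. Since $\omega(y)\le2\omega(x)\omega(x-y)$,
$$\|e^{t\Delta}w\|_*+t^{\frac12}\|\nabla e^{t\Delta}w\|_*\ls\|w\|_*,\qquad0<t\le1.$$
We have $|\nabla\zeta|+|\Delta\zeta|\ls\omega^{-2}$, so $\|(\Delta+1)\psi\|_*\ls\alpha$. Also $\|\sin\psi-\psi\|_*\ls\alpha$. Hence $\|e^{t\Delta}\sin\psi-e^{-t}\psi\|_*\ls\alpha$ for $t\le1$, and
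$$\|(e^\Delta-e^{\Delta/2})d_0\|_*\ge c\Theta-C\alpha.$$

Suppose that a strong solution satisfies $\|u\|_\infty+\|n\|_\infty\le c_0t^{-1/2}$ on $(0,1]$. Then $|f|\le c_0t^{-1/2}|n|$. If $c_0$ is a small absolute constant, Duhamel's formula for $n$ gives $\sup_{t\le1}\|n\|_*\ls\Theta$. Duhamel's formula for $d$ and $h=d_t+u\cdot\nabla d$ then give
$$\Big\|\int_{1/2}^1h\,dt-(e^\Delta-e^{\Delta/2})d_0\Big\|_*\ls c_0\Theta.$$
Decreasing $c_0$ if necessary, we get $\|h(t)\|_*\ge c\Theta$ for $t$ in a subset of $[\frac12,1]$ of positive measure. Since $\rho\equiv0$, (\ref{th}) reads $-\kappa\Delta\theta=\mathcal Q(\nabla u)+|h|^2$. For almost every such $t$, therefore,
$$\theta(0,t)\ge\frac1{4\pi\kappa}\int\frac{|h|^2}{|x|}dx\ge c\,\Theta^2=c\,\alpha^{-\frac12}.$$
This exceeds $2N$ when $\alpha$ is small.
\end{pf}

\section*{Appendix A}

For functions of low regularity, $\rho\dot w$ stands for the distribution $(\rho w)_t+\dv(\rho uw)$. Let $\mathcal Tw=w_t+\dv(uw)$. Then
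$$\mathcal T(\rho w)=\rho\dot w,\qquad\mathcal T(vw)=\dot v\,w+v\,\mathcal Tw,\qquad\mathcal T\dv V=\dv V^\sharp.$$
The last identity is checked by expanding both sides for smooth fields, and it extends to strong solutions by approximation. We also have
$$(\partial_iw)^{\textstyle\cdot}=\partial_i\dot w-\partial_iu\cdot\nabla w,\qquad\dot P=R\rho\dot\theta-P\dv u.$$
Applying $\mathcal T$ to $\rho\dot u=\dv(S-P\mathbb I-M)$ gives the first equation of (\ref{dot}), with
$$B_1=(S-P\mathbb I-M)^\sharp-\mu(\nabla\dot u+(\nabla\dot u)^t)-\lambda\dv\dot u\,\mathbb I.$$
Equation (\ref{E}) is the sum of (\ref{th}) and the product of (\ref{u}) with $u$, since $h\cdot d_t=|h|^2-u\cdot\dv M$. Applying $\mathcal T$ to it gives the second equation of (\ref{dot}), with
\begin{align*}
(B_2)_j&=F_j^\sharp-\kappa\partial_j\dot\theta-\frac\kappa{c_v}\partial_j(u\cdot\dot u)-u_iM^\sharp_{ij},\\
b_2&=2h\cdot\dot h+|h|^2\dv u-\dot u\cdot\dv M+M^\sharp_{ij}\partial_ju_i.
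\end{align*}
The bounds (\ref{B}) are read off from these formulas.

The energy identities in this paper are instances of the following fact. Let $w\in L^2_tD_0^1$ solve $\rho\dot w=\dv B+b$ with $B\in L^2_tL^2$ and $b\in L^2_tL^{6/5}$. Let $\Phi\ge0$ have a Lipschitz gradient $\Phi'$, with $\Phi(0)=0$ and $\rho\Phi(w)\in L^\infty_tL^1$. Then
$$\frac d{dt}\int\rho\Phi(w)=-\int B:\nabla\Phi'(w)+\int b\cdot\Phi'(w).$$
To see this, let $w^s$ be a mollification of $w$ in time at scale $s$. Since $\rho_t\in C_tL^3$ and $w\in L^2_tL^6$, Friedrichs' commutator lemma gives
$$\rho\,\partial_tw^s\to\dv B+b-\rho u\cdot\nabla w\quad\text{in }L^2_{t,loc}H^{-1}_{loc}\quad\text{as }s\to0.$$
Test with $\zeta(x/\ell)\Phi'(w^s)$, where $\zeta\in C_c^\infty$ equals one on the unit ball, let $s\to0$, and use (\ref{1.1}). The terms containing $\nabla\zeta$ are bounded by
$$C\|B\|_{L^2(|x|>\ell)}\|w\|_6+C\ell^{-1}\|u\|_\infty\int\rho\Phi(w),$$
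which tends to zero in $L^1_t$ as $\ell\to\infty$.

\end{document}
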